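\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,cite}

\newcommand{\ra}{\mathrm{a}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Thin--shell wormholes with a generalized Chaplygin gas\\ that are stable in all multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this article, a generalized Chaplygin gas is shown to support thin--shell wormholes that are linearly stable under all gravitational, electromagnetic and fluid perturbations, with no symmetry imposed. They join two nearly extremal Reissner--Nordstr\"om--anti de Sitter regions across a neutral shell threaded by the electric flux, with the usual reflecting conditions at infinity. An explicit open set of stable configurations is found for every exponent $0<\alpha\le1$ and every $\Lambda<0$. For light barotropic shells with radius $a_0$, energy density $\sigma_0$, pressure $0\le p_0<|\sigma_0|$ and squared sound speed at most $1/2$, the asymptotically sharp stability condition is $p_0>\pi^2a_0^2|\sigma_0|^3/(1-2\Lambda a_0^2)$. Below this pressure the throat is radially stable but has a growing nonspherical mode. All the results are analytic.\\

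\noindent
PACS number(s): 04.20.Gz, 04.40.Nr, 04.25.Nx
\end{abstract}

\section{Introduction}\label{intro}

A traversable wormhole \cite{motho,visser} joins two regions of spacetime through a throat, which in general relativity can be kept open only by matter violating the null energy condition. Such matter can have excitations of negative energy, so it is not clear that a wormhole can withstand arbitrary small disturbances. Bronnikov, Lipatova, Novikov and Shatskiy \cite{blns} found a smooth wormhole, made of a phantom fluid and a source--free electromagnetic field, that is stable under spherical and axial perturbations. They left the nonspherical polar perturbations open.\\

In a thin--shell wormhole \cite{mvis} the exotic matter lies on the surface along which two geometries are glued. The radial stability of this surface was analyzed in Ref. \cite{poisson}, and geometries with both charge and cosmological constant were treated in Refs. \cite{barcelo}. Much less is known without spherical symmetry. Static tidal deformations of thin--shell wormholes were computed in Ref. \cite{chen}. Growing nonspherical modes were found for ordinary self--gravitating shells \cite{yang,pitre} and, in some backgrounds, outside walls with a fixed induced metric \cite{akms}. These results show that the radial criterion alone cannot be relied on.\\

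The Chaplygin gas was used as the matter of the throat by Eiroa and Simeone \cite{chaply}. Eiroa \cite{eiroa} extended the construction to the generalized gas, $p=A/|\sigma|^\alpha$ with $A>0$ and $0<\alpha\le1$, and found numerically that either charge or a negative cosmological constant can make the throat radially stable. Later works changed the geometry or the equation of state \cite{later}, but kept the perturbations spherical. The purpose of the present work is to remove this restriction. We prove that, when charge and a negative cosmological constant act together, there are generalized Chaplygin wormholes which are linearly stable in every multipole, and we find the stability threshold for light shells. To our knowledge, no thin--shell wormhole of four--dimensional general relativity had been shown to be stable in this sense. The configurations have a long, nearly $AdS_2\times S^2$ throat, like those of Maldacena, Milekhin and Popov \cite{mmp}. The wormholes are constructed in Sec.~\ref{gen}, and their axial and polar perturbations are obtained in Secs.~\ref{axial} and \ref{polar}. Stability conditions are derived in Sec.~\ref{cond} and applied in Sec.~\ref{light}, at the end of which the results are listed. Sec.~\ref{conclu} contains the conclusions. We take $c=G=1$.

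\section{General equations}\label{gen}

We glue along $r=a_0$ two copies of the region $r\ge a_0$ of the metric
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2\gamma_{IJ}d\theta^Id\theta^J,\qquad
f=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\Lambda}{3}r^2,
\label{metric}
\end{equation}
where $\Lambda<0$ and $\gamma_{IJ}$ is the unit sphere metric, with derivative $D_I$ and area form $\varpi$. The electric flux passes through the throat, so the mouths have charges $\pm Q$ and the shell is neutral. In Ref. \cite{eiroa} the charge was placed on the shell instead; the two choices give the same spherically symmetric equations. Since there are no currents, we may work with the dual of the electromagnetic field, which is $F=Q\varpi$ on both sides.

Let $\mathcal K_\pm$ be the extrinsic curvatures for the unit normals $n_\pm$ pointing to increasing $r$. The junction conditions \cite{israel} state that the induced metric $\hat g$ and the pull--back of $F$ agree on the two sides, and that
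\begin{equation}
8\pi S=\hat g\,{\rm tr}(\mathcal K_++\mathcal K_-)-(\mathcal K_++\mathcal K_-),\qquad
F_+(n_+,\cdot)+F_-(n_-,\cdot)=0 .
\label{junction}
\end{equation}
The surface stress--energy tensor $S$ is that of a perfect fluid with a barotropic law $p(\sigma)$. For a static shell, $\sigma_0=-\sqrt f/(2\pi a_0)$ and $p_0=\sqrt f\,(f'/f+2/a_0)/(8\pi)$. A prime denotes $\partial_r$ and a dot will denote $\partial_t$. We define
\begin{equation}
\eps=2\pi a_0|\sigma_0|,\quad v^2=\frac{p_0}{|\sigma_0|},\quad c_s^2=\frac{dp}{d\sigma}(\sigma_0),\quad
\lambda=-\frac{\Lambda a_0^2}{3},\quad \kappa^2=1+6\lambda ,
\label{param}
\end{equation}
and assume throughout that $0<\eps\le1/4$, $\eps^2\le\lambda$, $0\le v<1$ and $0\le c_s^2\le1/2$. For the generalized Chaplygin gas,
\begin{equation}
c_s^2=\alpha v^2,\qquad Aa_0^{1+\alpha}=v^2\left(\frac{\eps}{2\pi}\right)^{1+\alpha}.
\label{gas}
\end{equation}
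From now on lengths are measured in units of $a_0$. The equilibrium conditions read $f(1)=\eps^2$ and $f'(1)=2\eps^2(2v^2-1)$, and their solution is
\begin{equation}
M=1+2\lambda-2\eps^2v^2,\qquad Q^2=1+3\lambda+\eps^2(1-4v^2).
\label{MQ}
\end{equation}
With $u=1/r$ and $\rho=1-u$, this gives
\begin{equation}
W\equiv\frac{f}{r^2}=\rho^2\left[u^2+\lambda(1+2u+3u^2)\right]+\eps^2u^3(u+4v^2\rho),
\label{W}
\end{equation}
so there are no horizons. On $0\le u\le1$ we have
\begin{equation}
\lambda\rho^2\le W\le\eps^2+\kappa^2\rho^2,\qquad W\ge W_0\equiv\eps^2(1-4\eps^2).
\label{Wb}
\end{equation}
The upper bound uses $u^3(4-3u)\le1$. The last bound holds because $\lambda\ge\eps^2$ implies $W\ge\rho^2u^2+\eps^2(1-4u^3\rho)=\eps^2+(\rho u-2\eps^2u^2)^2-4\eps^4u^4$.\\

At each infinity we impose the usual reflecting conditions: the conformal metric and the boundary gauge potential of the original electric field are not perturbed. In a suitable gauge, the first condition is the fall--off of Ref. \cite{ht}, where the tangential, mixed and $rr$ components of $\delta g$ are $O(r^{-1})$, $O(r^{-4})$ and $O(r^{-5})$. We call the wormhole \emph{linearly stable} if, in every multipole $\ell\ge0$, the gauge--invariant variables describing a regular perturbation remain bounded for all time. This excludes both exponential and polynomial growth. Perturbations that are diffeomorphisms are regarded as trivial.

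For $\ell=0$, Birkhoff's theorem leaves constant changes of the parameters and the motion of the throat. To first order, the constant changes only shift the equilibrium radius. The throat oscillates about it if the potential $V$ of Refs. \cite{poisson,eiroa} satisfies $V''>0$, where $V''=f''-8\pi^2[(\sigma_0+2p_0)^2+2\sigma_0(\sigma_0+p_0)(1+2c_s^2)]$. Using Eq. (\ref{MQ}),
\begin{equation}
\tfrac12V''=\kappa^2-\eps^2\left[2v^2+4v^4+4c_s^2(1-v^2)\right]\ge\kappa^2-6\eps^2>0 .
\label{radial}
\end{equation}
All the wormholes considered here are therefore radially stable.

For $\ell\ge1$, let $Y$ be a spherical harmonic, $k^2=\ell(\ell+1)$ and $\mu^2=k^2-2$. Exchanging the two sides is a symmetry of the background, so each perturbation is the sum of an antisymmetric and a symmetric one, and each of these can be studied on one side:
\begin{enumerate}
\item In the antisymmetric class, the fluid, the induced metric and the pull--back of $F$ are unperturbed, and Eqs. (\ref{junction}) hold identically. The throat acts as a Dirichlet wall \cite{akms}.
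\item In the symmetric class, $F(n,\cdot)=0$, the trace--free part of $\mathcal K^I{}_J$ vanishes, and
\begin{equation}
4\pi\,\delta\sigma=-\delta\mathcal K^I{}_I,\qquad
4\pi\,\delta p=\delta\mathcal K^t{}_t+\tfrac12\delta\mathcal K^I{}_I,\qquad
\delta p=c_s^2\,\delta\sigma .
\label{symj}
\end{equation}
The $tI$ components of the first Eq. (\ref{junction}) only determine the velocity of the fluid, because $\sigma_0+p_0\ne0$.
\end{enumerate}
In what follows, the indices $a,b$, the derivative $\nabla$ and $\Box=\nabla^a\nabla_a$ refer to the $(t,r)$ part $g_{ab}$ of the metric, and $r_a=\nabla_ar$. The bulk master equations are known \cite{moncrief,ki}. We derive them, in the covariant manner of Refs. \cite{gs,cos}, because the junction conditions require their precise relation to the metric.

\section{Axial perturbations}\label{axial}

In the Regge--Wheeler gauge, an axial perturbation replaces $d\theta^I$ by $d\theta^I+C_adx^a\,\varpi^{IJ}D_JY$ in the metric, and adds $d(Y\mathcal A_adx^a)$ to $F$. Let $B_a=\mathcal A_a+QC_a$, and let $C_{ab}$ and $\mathcal A_{ab}$ be the curls of $C_a$ and $\mathcal A_a$. After integration over the sphere, the quadratic part of the Einstein--Maxwell Lagrangian is proportional to
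\begin{equation}
-\tfrac14k^2r^4C_{ab}C^{ab}-\tfrac12k^2\mu^2r^2C_aC^a-r^2\mathcal A_{ab}\mathcal A^{ab}-2k^2B_aB^a .
\end{equation}
In terms of the gauge invariants $\Pi=r^4C_{tr}$, $E=r^2\mathcal A_{tr}$ and $\Omega=\Pi-4QE/k^2$, the field equations are
\begin{equation}
\mu^2r^2(C_t,C_r)=-(f\Omega',\dot\Omega/f),\qquad k^2(B_t,B_r)=-(fE',\dot E/f).
\label{ax1}
\end{equation}
Their curls give $\nabla^a(r^{-2}\nabla_a\Omega)=\mu^2\Pi/r^4$ and $\Box E=k^2(E/r^2+Q\Pi/r^4)$. Hence the positive quantity
\begin{equation}
\int_1^\infty\left[\frac{\dot\Omega^2/f+f\Omega'^2}{\mu^2r^2}+\frac{4(\dot E^2/f+fE'^2)}{k^4}+\frac{\Pi^2}{r^4}+\frac{4E^2}{k^2r^2}\right]dr
\label{ax2}
\end{equation}
changes only through boundary terms proportional to $\dot\Omega C_t$ and $\dot EB_t$. For $\ell=1$, Eq. (\ref{ax1}) makes $\Omega$ constant, and the first term of Eq. (\ref{ax2}) is omitted.

At infinity $C_t=O(r^{-3})$, so that $\Omega$ is bounded, and $E\to0$. At the throat, the antisymmetric class has $B_t=0$ and, for $\ell\ge2$, $C_t=0$. The symmetric class has $E=0$, from $F(n,\cdot)=0$. For $\ell\ge2$ it also has $C_r=0$, from the trace--free part of $\mathcal K^I{}_J$, and so $\dot\Omega=0$. All the boundary terms vanish, and the quantity (\ref{ax2}) is conserved. The axial perturbations are therefore stable.

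\section{Polar perturbations}\label{polar}

A polar perturbation in the Regge--Wheeler gauge has the form
\begin{equation}
\delta g=Y\left(h_{ab}dx^adx^b+r^2K\gamma_{IJ}d\theta^Id\theta^J\right),\qquad
\delta F=Q\,d\left(\chi D^IY\varpi_{IJ}d\theta^J\right).
\end{equation}
For $\ell\ge2$, the trace--free angular Einstein equation gives $h^a{}_a=0$. For $\ell=1$, the vector with components $\xi^I=\Theta D^IY$ and $\xi_a=-r^2Y\nabla_a\Theta$ preserves the gauge and changes $h^a{}_a$ by $-2\nabla^a(r^2\nabla_a\Theta)$. We then obtain $h^a{}_a=0$ by solving a wave equation for $\Theta=O(r^{-3})$, and we remain free to prescribe either $\Theta$ or $\Theta'$ at the throat. In both cases we write $h_{tt}=fH$, $h_{rr}=H/f$ and $h_{tr}=H_1$.

For a spherical metric with area radius $R$, the $ab$ components of $G+\Lambda g-8\pi T$ and the mass function are
\begin{align}
\mathcal S_{ab}&=-\frac{2\nabla_a\nabla_bR}{R}+g_{ab}\left[\frac{2\Box R}{R}+\frac{(\nabla R)^2-1}{R^2}-3\lambda+\frac{Q^2}{R^4}\right],\\
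m&=\frac R2\left[1-(\nabla R)^2+\lambda R^2+\frac{Q^2}{R^2}\right],
\end{align}
and they satisfy $\nabla_am=\frac12R^2(\mathcal S_{ab}-g_{ab}\,{\rm tr}\,\mathcal S)\nabla^bR$. Let $\delta\mathcal S_{ab}$ and $\delta m$ be their variations under $\delta g_{ab}=h_{ab}$ and $\delta R=rK/2$. The $ab$ and $aI$ Einstein equations \cite{gs} and the Maxwell equation are
\begin{gather}
\delta\mathcal S_{ab}+\frac{k^2}{2r^2}(h_{ab}-Kg_{ab})=\frac{2k^2Q^2}{r^4}\chi g_{ab},\label{E1}\\
\nabla^bh_{ab}-\nabla_aK=\frac{4Q^2}{r^2}\nabla_a\chi,\label{E2}\\
r^2\Box\chi=k^2\chi+K.\label{E3}
\end{gather}
We introduce
\begin{gather}
Z_a=h_{ab}r^b-r\nabla_aK,\qquad \zeta=-rK-\frac{4\,\delta m}{k^2},\qquad \psi=\zeta+\frac{4Q^2}{r}\chi,\\
\Delta=k^2+rf'-2f=\mu^2+\frac{6M}{r}-\frac{4Q^2}{r^2},\qquad N=(r\Delta)'=\mu^2+\frac{4Q^2}{r^2}.
\end{gather}
Equation (\ref{E1}) implies $4\nabla_a\delta m=-k^2[h_{ab}r^b+(K+4Q^2\chi/r^2)r_a]$, while the definition of $m$ gives $4\delta m=2rfZ_r+r(rf'-2f)K$. These two relations can be written as
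\begin{equation}
Z_a=\nabla_a\psi-\frac{4Q^2}{r}\nabla_a\chi,\qquad \Delta K=-\frac{k^2\zeta}{r}-2fZ_r .
\label{ZK}
\end{equation}
With the help of Eq. (\ref{E2}), the trace of Eq. (\ref{E1}) and the divergence of $Z_a$ become
\[
r^2\Box K=\frac{8Q^2f\chi'}{r}+2fZ_r+NK+\frac{4k^2Q^2\chi}{r^2},\qquad
\nabla^aZ_a=\frac{4Q^2f\chi'}{r^2}-r\Box K .
\]
Eliminating $\Box K$ and using Eqs. (\ref{E3}) and (\ref{ZK}), we obtain
\begin{equation}
\nabla^a(r^2\nabla_a\psi)=-\mu^2rK .
\label{psi}
\end{equation}
The metric is recovered from $fH_1=Z_t+r\dot K$ and $H=Z_r+rK'$. Differentiating the second Eq. (\ref{ZK}) with respect to $r$ and using the expression for $\nabla^aZ_a$, these become
\begin{equation}
fH_1=\dot\zeta+r\dot K,\qquad
\Delta H=NK+rf'Z_r+\frac{8Q^2f\chi'}{r}+\frac{4k^2Q^2\chi}{r^2}-\frac{2r\ddot\zeta}{f}.
\label{H}
\end{equation}

To decouple the equations, we define
\begin{equation}
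q_\pm=3M\pm\sqrt{9M^2+4\mu^2Q^2},\quad \beta_\pm=-\frac{4Q^2}{q_\mp},\quad
g_\pm=1+\beta_\pm u,\quad y_\pm=\psi-q_\mp\chi .
\end{equation}
The index $j$ will take the values $\pm$ for $\ell\ge2$, and only the value $-$ for $\ell=1$. We have $\Delta=(\mu^2+q_\mp u)g_\pm$ and
\begin{equation}
\Delta(1)=k^2-s>0,\qquad s\equiv2f(1)-f'(1)=4\eps^2(1-v^2)>0,
\end{equation}
so that $0<g_-\le1\le g_+$ for $0\le u\le1$. Subtracting $q_\mp$ times Eq. (\ref{E3}) from Eq. (\ref{psi}), and inserting $K$ from Eq. (\ref{ZK}), we find
\begin{equation}
\nabla^a\left(g_j^{-2}\nabla_ay_j\right)=\frac{k^2y_j}{r^2g_j^3}.
\label{master}
\end{equation}
For $\ell=1$, a residual gauge transformation adds $\Theta$ to $\chi$ and $6M\Theta$ to $\psi$. Thus $y_-=\psi-6M\chi$ is invariant, and if it vanishes the choice $\Theta=-\chi$ removes the perturbation.

Conversely, for $\ell\ge2$ every solution of Eq. (\ref{master}) defines, through Eq. (\ref{ZK}), a solution of all the field equations. Indeed, Eq. (\ref{E3}) and the $tt$ and $tr$ components of Eq. (\ref{E1}) hold by construction, and the Bianchi identity then gives the $t$ component of Eq. (\ref{E2}). If the $r$ component of Eq. (\ref{E2}) fails by an amount $e$, Eq. (\ref{psi}) shows that the trace of Eq. (\ref{E1}) fails by $-fe/r$. The remaining Bianchi identities reduce to $\Delta e=0$ and to the angular Einstein equation.\\

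We now turn to the boundary conditions. The fall--off at infinity gives $\delta m=O(1)$. The passage to the Regge--Wheeler gauge uses a vector with $\xi^I=O(r^{-3})$ and $\xi^r=O(1)$, and its $(t,r)$ part does not change $\delta m$. Hence $K=O(1/r)$ and $\zeta=O(1)$, and Eq. (\ref{ZK}) gives $fZ_r\to0$. The electromagnetic condition is $f\chi'\to0$. Therefore
\begin{equation}
fy_j'\to0\qquad(r\to\infty).
\label{inf}
\end{equation}
Conversely, a mode with $\ell\ge2$ is smooth in $u$ at $u=0$. If it obeys Eq. (\ref{inf}), it has $f\chi'\to0$, $H,K=O(r^{-1})$ and $H_1=O(r^{-2})$, so it leaves the boundary data unchanged.

From here on, $\Delta$ and $N$ denote their values at the throat. We introduce the positive weights $w_j=|\beta_j|/(q_+-q_-)$, whose sum is $1/\mu^2$ for $\ell\ge2$ and $Q^2/(9M^2)$ for $\ell=1$. Direct substitution gives, for all $\ell\ge1$,
\begin{equation}
J[y]\equiv\sum_j\frac{w_jy_j}{g_j^2}\bigg|_{r=1}=\frac{N\psi-4Q^2(N+\Delta)\chi}{\Delta^2}\bigg|_{r=1},
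\label{J}
\end{equation}
and the same identity holds with $(y_j,\psi,\chi)$ replaced by $(fy_j',f\psi',f\chi')$. We also put $z_1=f'(1)/4$ and $z_2=\eps^2N/(2\Delta)$. In our gauge the points of the shell are displaced by $\delta t=\xi_0Y$, $\delta r=\xi_1Y$ and $\delta\theta^I=\xi_2D^IY$.

In the antisymmetric class, the trace--free angular part of $\delta\hat g=0$ gives $\xi_2=0$ for $\ell\ge2$. For $\ell=1$ we arrange this by the choice of $\Theta$ at the throat. The other components give $\xi_0=0$, $K+2\xi_1=0$ and $fH=f'\xi_1$, and the pull--back of $F$ gives $\chi=0$. The conditions are thus $\chi=0$ and $fH+f'K/2=0$. By Eqs. (\ref{ZK}) and (\ref{H}), the second one is
\[
2\ddot\psi+\tfrac12k^2f'\psi=f\left(NK+8Q^2f\chi'\right)=-f\left(k^2N\psi/\Delta+2\Delta J[fy']\right).
\]
So, at $r=1$,
\begin{equation}
y_j=\psi,\qquad m_\ra(\ddot\psi+z_\ra\psi)=-J[fy'],
\label{bca}
\end{equation}
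where
\begin{equation}
m_\ra=\frac{1}{\eps^2\Delta},\qquad
z_\ra=k^2(z_1+z_2)=\eps^2k^2\left[v^2+\frac{\kappa^2+2\eps^2(2-5v^2)}{\Delta}\right].
\label{za}
\end{equation}

In the symmetric class, the trace--free part of $\mathcal K^I{}_J$ gives $\xi_1=0$ for $\ell\ge2$. For $\ell=1$ we arrange this by the choice of $\Theta'$. Then $F(n,\cdot)=0$ means $\chi'=0$, and
\[
\delta\mathcal K^I{}_I=-\sqrt f\,Z_r,\qquad
\delta\mathcal K^t{}_t=\sqrt f\left(\frac{\dot H_1}{f}-\frac{H'}{2}-\frac{f'H}{4f}\right).
\]
The $r$ component of Eq. (\ref{E2}) is now $H'=K'+(\dot H_1-f'H)/f$, so Eq. (\ref{symj}) becomes $\dot H_1-sH/2=2c_s^2\eta$, where $\eta\equiv f\psi'|_{r=1}$. Equations (\ref{ZK}) and (\ref{J}) give
\[
\Delta(\zeta+K)=-s\zeta-2\eta,\qquad NK+4k^2Q^2\chi=-k^2\Delta J[y]-2N\eta/\Delta .
\]
When these and Eq. (\ref{H}) are substituted, the terms in $\ddot\zeta$ cancel. We are left, at $r=1$, with
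\begin{equation}
fy_j'=\eta,\qquad m_\rs(\ddot\eta+z_\rs\eta)=J[y],
\label{bcs}
\end{equation}
where
\begin{equation}
m_\rs=\frac{4}{s\eps^2k^2\Delta}\ge\frac{1}{\eps^4k^4},\qquad
z_\rs=c_s^2\eps^2\Delta+s(z_1-z_2)\le c_s^2\eps^2k^2+\eps^4 .
\label{zs}
\end{equation}
In each class the shell is a single oscillator coupled to the bulk waves. It describes bending in the antisymmetric class and sound in the symmetric one.

\section{Stability conditions}\label{cond}

For functions $y_j(u)$ in the Sobolev space $H^1(0,1)$, we define the bulk forms
\begin{equation}
T_0[y]=\sum_jw_j\int_0^1\frac{|y_j|^2}{Wg_j^2}\,du,\qquad
U_0[y]=\sum_jw_j\int_0^1\left(\frac{W|\partial_uy_j|^2}{g_j^2}+\frac{k^2|y_j|^2}{g_j^3}\right)du .
\label{forms}
\end{equation}
Equations (\ref{master}) and (\ref{inf}) give $T_0(\phi,\ddot y)+U_0(\phi,y)=-\sum_jw_j\bar\phi_jfy_j'/g_j^2|_{r=1}$ for any test functions $\phi_j$. Together with Eq. (\ref{bca}) or Eq. (\ref{bcs}), the problem takes the form $T(\cdot,\ddot X)+U(\cdot,X)=0$. In the antisymmetric class $X=y$, all the $y_j$ have the same value $\psi$ at the throat, and
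\begin{equation}
T_\ra=T_0-m_\ra|\psi|^2,\qquad U_\ra=U_0-m_\ra z_\ra|\psi|^2 .
\label{fa}
\end{equation}
In the symmetric class $X=(y,\eta)$, and
\begin{equation}
T_\rs=T_0-m_\rs|\eta|^2,\qquad U_\rs=U_0+2\,{\rm Re}\left(\bar\eta J[y]\right)-m_\rs z_\rs|\eta|^2 .
\label{fs}
\end{equation}
Each kinetic form has exactly one negative direction, so the energy is not positive. We use instead a standard argument from the theory of indefinite inner products \cite{krein}.

Suppose that $\mathcal B=U-zT$ is positive definite for some real $z$. It differs by a compact form from the square of a norm equivalent to that of the Sobolev space, so it also defines an equivalent norm. With respect to $\mathcal B$, the form $T$ is represented by a compact, injective, self--adjoint operator. There is then a $\mathcal B$--orthonormal basis in which
\[
T=\sum_n\vartheta_n|x_n|^2,\qquad U=\sum_n(1+z\vartheta_n)|x_n|^2,\qquad \vartheta_n\ne0,
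\]
and exactly one eigenvalue, say $\vartheta_0$, is negative. The equations of motion are $\ddot x_n+\omega_n^2x_n=0$, with $\omega_n^2=(1+z\vartheta_n)/\vartheta_n$. There are two consequences:
\begin{enumerate}
\item If $z>0$ and $U$ takes a negative value, then $1+z\vartheta_0<0$, so $0<\omega_0^2<z$, while all the other $\omega_n^2$ exceed $z$. The positive quantity $\sum_n(|x_n|^2+|\dot x_n|^2/\omega_n^2)$ is conserved and bounds $\mathcal B[X(t)]$. The class is stable.
\item If $U$ itself is positive definite, we can take $z=0$. Then $\omega_0^2=1/\vartheta_0<0$, and a mode grows exponentially.
\end{enumerate}

The form $U_\ra$ takes a negative value precisely when
\begin{equation}
U_0[\phi]<m_\ra z_\ra\quad\mbox{for some $\phi$ with all }\phi_j(1)=1 .
\tag{A}
\end{equation}
The same condition serves for $U_\rs$. Indeed, (A) implies $z_1+z_2>0$, and $J[\phi]=N/\Delta^2$ by Eq. (\ref{J}). Taking $\eta=1$ and minimizing over the multiples $y$ of $\phi$, we get
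\begin{equation}
U_\rs=-m_\rs z_\rs-\frac{N^2}{\Delta^4U_0[\phi]}
<-m_\rs\left(z_\rs+\frac{sz_2^2}{z_1+z_2}\right)
=-m_\rs\left(c_s^2\eps^2\Delta+\frac{sz_1^2}{z_1+z_2}\right)\le0 .
\end{equation}
The wormhole is therefore linearly stable if, for every $\ell\ge1$, condition (A) holds together with
\begin{gather}
U_\ra-zT_\ra\ \mbox{is positive definite for some }z>0,\tag{B}\\
U_\rs-zT_\rs\ \mbox{is positive definite for some }z>0.\tag{C}
\end{gather}

Three elementary estimates will be used to check these conditions. First, for the trial function $\phi_j=e^{-k\rho/\eps}$, the upper bound in Eq. (\ref{Wb}) gives
\begin{equation}
U_0[\phi]\le\frac{\sum_jw_j}{g_-(1)^3}\,\eps\left(k+\frac{\kappa^2}{4k}\right).
\label{trial}
\end{equation}
Second, let $z_N$ be the minimum of $U_0/T_0$, and let $\bar g_j=\max\{1,g_j(1)\}$. Comparing the integrands in Eq. (\ref{forms}),
\begin{equation}
z_N\ge\frac{k^2W_0}{\max_j\bar g_j}.
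\label{zN}
\end{equation}
Third, minimizing $\int_0^1(W_0|\partial_uy_j|^2+k^2|y_j|^2)\,du$ at fixed $y_j(1)$,
\begin{equation}
U_0[y]\ge\sum_jw_jd_j|y_j(1)|^2,\qquad d_j=\frac{k\sqrt{W_0}}{\bar g_j^3}\tanh\frac{k}{\sqrt{W_0}} .
\label{trace}
\end{equation}
By Eq. (\ref{fa}), condition (B) holds whenever $z_\ra<z_N$. For (C), the Cauchy--Schwarz inequality gives $|J[y]|^2\le\Gamma U_0[y]$, with $\Gamma$ defined below, and $U_0-zT_0\ge(1-z/z_N)U_0$ for $z>0$. So (C) holds if some $0<z<z_N$ satisfies
\begin{equation}
m_\rs(z-z_\rs)\left(1-\frac{z}{z_N}\right)>\Gamma\equiv\sum_j\frac{w_j}{d_j\,g_j(1)^4}.
\label{Csuf}
\end{equation}

\section{Wormholes with a light shell}\label{light}

We begin with the explicit region
\begin{equation}
0<\eps\le10^{-3},\qquad \eps^2\le\lambda\le10^{-2},\qquad 10\eps\le v\le\tfrac14,\qquad 0\le c_s^2\le\tfrac1{16}.
\label{region}
\end{equation}
Here $1\le M\le1.02$ and $1\le Q^2\le1.031$. For $\ell=1$ we have $q_+\ge6$, $g_-(1)\ge0.312$ and $w_-\le0.23/k^2$. For $\ell\ge2$ we have $q_+\ge8$, $g_-(1)\ge0.484$, $g_+(1)=1+q_+/\mu^2\le3.05$ and $\sum_jw_j\le1.5/k^2$. In both cases
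\[
\frac{\sum_jw_j}{g_-(1)^3}\le\frac{14}{k^2},\qquad \Gamma\le\frac{29}{\eps k^3},\qquad
k^2v^2+1\le\frac{z_\ra}{\eps^2}\le k^2v^2+1.07 .
\]
Equation (\ref{trial}) gives $\Delta U_0[\phi]\le16\eps k<2kv\le z_\ra/\eps^2$, which is (A). For $\ell=1$, Eq. (\ref{zN}) gives $z_N\ge0.99\,\eps^2k^2$, while $z_\ra\le0.6\,\eps^2k^2$. For $\ell\ge2$ it gives $z_N\ge0.32\,\eps^2k^2$, while $z_\ra\le0.25\,\eps^2k^2$. This proves (B). With $z=0.16\,\eps^2k^2$, the left side of Eq. (\ref{Csuf}) is at least $0.048/(\eps^2k^2)$, which exceeds $29/(\eps k^3)$. This proves (C), and so the whole region (\ref{region}) is linearly stable.\\

We next allow any ratio of the throat radius to the anti de Sitter radius, and let $\eps\to0$. We fix $0<\delta<1$ and a compact interval $\mathcal I\subset(0,\infty)$, and take $\lambda\in\mathcal I$, $v^2\le1-\delta$ and $0\le c_s^2\le1/2$. Below, $C$ denotes positive constants that depend only on $\delta$ and $\mathcal I$. From the definitions, for all $\ell\ge1$,
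\begin{equation}
|\beta_j|\le\frac Ck,\quad g_-(1)\ge\frac1C,\quad \Big|k^2\sum_jw_j-1\Big|\le\frac Ck,\quad
\Big|\frac{z_\ra}{\eps^2}-k^2v^2-\kappa^2\Big|\le C\eps^2 .
\label{unif}
\end{equation}
By Eq. (\ref{zN}), there is an $\ell_0$ independent of $\eps$ such that, for small $\eps$,
\begin{equation}
z_N\ge(1-\delta/3)\,\eps^2k^2>z_\ra\qquad(\ell\ge\ell_0).
\label{high}
\end{equation}

The finitely many multipoles $\ell<\ell_0$ need a better bound. Let $z_D$ be the minimum of $U_0/T_0$ with all $y_j(1)=0$. We claim that, for some $\delta_1>0$ and all small $\eps$,
\begin{equation}
z_N\ge\left(\tfrac12+\delta_1\right)\eps^2k^2,\qquad z_D\ge(1+\delta_1)\,\eps^2(k^2+\kappa^2)\qquad(\ell<\ell_0).
\label{low}
\end{equation}
To prove this, fix $\ell$ and $j$, and take a sequence $\eps\to0$ along which $\lambda$ converges. In the variable $x=\kappa\rho/\eps$, the quotient $U_0/(\eps^2\kappa^2T_0)$ for the component $j$ is
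\begin{equation}
\int\left(\frac{W}{\eps^2}|\partial_xy|^2+\frac{k^2|y|^2}{\kappa^2g_j}\right)\frac{dx}{g_j^2}
\bigg/\int\frac{\eps^2}{W}|y|^2\frac{dx}{g_j^2}.
\label{quot}
\end{equation}
Locally uniformly in $x$, $W/\eps^2\to1+x^2$, and $k^2/(\kappa^2g_j)$ tends to a positive constant, which we write as $\nu(\nu-1)$ with $\nu>1$. Functions with unit denominator and bounded quotient are bounded in $H^1$, so a subsequence converges locally uniformly and locally weakly in $H^1$. No part of the denominator escapes to infinity, because $\eps^2/W\le\kappa^2/(\lambda x^2)$. The lower limit of the quotient is therefore at least the lowest eigenvalue $\mathcal E$ of
\[
-\partial_x\left[(1+x^2)\partial_xy\right]+\nu(\nu-1)y=\frac{\mathcal E\,y}{1+x^2},\qquad x\ge0 .
\]
For the Neumann condition at $x=0$ the ground state is $(1+x^2)^{-\nu/2}$, with $\mathcal E=\nu^2$. For the Dirichlet condition it is $x(1+x^2)^{-(\nu+1)/2}$, with $\mathcal E=(\nu+1)^2$. Both are ground states because they have finite energy and no zeros for $x>0$.

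It remains to estimate $\nu$. Define $n>0$ by $k^2=\kappa^2n(n+1)$. At $\eps=0$ we have $k^2/g_\pm(1)=\mu^2+q_\mp$, so Eq. (\ref{MQ}) and $\kappa\ge1$ give
\[
\kappa^2\nu(\nu-1)\ge k^2+\kappa^2-\sqrt{\kappa^4+2(1+\kappa^2)k^2}\ge k^2+\kappa^2-\kappa^2(2n+1)=\kappa^2n(n-1).
\]
Thus $\nu\ge n$ as well as $\nu>1$. It follows that $2\nu^2>n(n+1)$ and $(\nu+1)^2>n(n+1)+1$. These strict inequalities and the compactness of $\mathcal I$ prove Eq. (\ref{low}). We may assume $\delta_1\le1/6$, and then, by Eq. (\ref{high}), the bound on $z_N$ in Eq. (\ref{low}) holds for every $\ell\ge1$.

Condition (C) now follows with $z=(1+\delta_1)\eps^2k^2/2$. By Eq. (\ref{zs}), the left side of Eq. (\ref{Csuf}) is at least $1/(C\eps^2k^2)$, while $\Gamma\le C/(\eps k^3)$. So Eq. (\ref{Csuf}) holds for all $\ell$ when $\eps$ is small.

Condition (B) holds for $\ell\ge\ell_0$ by Eq. (\ref{high}). For $\ell<\ell_0$ we take $z=\eps^2(k^2+\kappa^2)$, for which $m_\ra(z-z_\ra)\ge\delta/2$ when $\eps$ is small. We write $y=\psi\phi+\tilde y$, where $\phi$ is the trial function of Eq. (\ref{trial}) and $\tilde y_j(1)=0$. Both $U_0[\phi]$ and $zT_0[\phi]$ are at most $C\eps$. Choosing $\delta_2>0$ with $(1-\delta_2)(1+\delta_1)>1+\delta_2$, the Cauchy--Schwarz inequality gives
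\[
(U_\ra-zT_\ra)[y]\ge(1-\delta_2)U_0[\tilde y]-(1+\delta_2)zT_0[\tilde y]+\left(\tfrac12\delta-C\eps\right)|\psi|^2 .
\]
By the bound on $z_D$, this is positive definite for small $\eps$.

Only condition (A) remains. Equations (\ref{trial}) and (\ref{unif}) give $\Delta U_0[\phi]\le\eps(k+C)$, while $\Delta m_\ra z_\ra\ge k^2v^2+\kappa^2-C\eps^2$. If $2\kappa v\ge(1+\delta)\eps$, then $\eps k\le(k^2v^2+\kappa^2)/(1+\delta)$, and so
\[
\Delta\left(m_\ra z_\ra-U_0[\phi]\right)\ge\frac{\delta\kappa^2}{1+\delta}-C\eps>0
\]
for all $\ell\ge1$ and small $\eps$. The wormhole is then linearly stable.

If instead $2\kappa v\le(1-\delta)\eps$, we choose $\ell$ with $|k-2\kappa^2/\eps|\le1$. Equations (\ref{trace}) and (\ref{unif}) give, in the antisymmetric class,
\[
\Delta U_0[y]\ge(2\kappa^2-C\eps)|\psi|^2,\qquad
\Delta m_\ra z_\ra\le\kappa^2\left[1+(1-\delta)^2\right]+C\eps .
\]
For small $\eps$ the form $U_\ra$ is positive definite, and there is a growing mode. By Sec.~\ref{polar}, this mode solves all the linearized field equations and boundary conditions.\\

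By Eq. (\ref{param}), the dividing line $2\kappa v=\eps$ corresponds to the pressure
\begin{equation}
p_c=\frac{\pi^2a_0^2|\sigma_0|^3}{1-2\Lambda a_0^2}.
\label{pc}
\end{equation}
For a barotropic fluid, the results can be summarized as follows:
\begin{enumerate}
\item Every wormhole in the region (\ref{region}) is linearly stable in all multipoles.
\item For each $0<\delta<1$ and each compact interval $\mathcal I\subset(0,\infty)$ there is an $\eps_0>0$ with the following property. Let $\eps<\eps_0$, $\lambda\in\mathcal I$, $0\le p_0\le(1-\delta)|\sigma_0|$ and $0\le c_s^2\le1/2$. If $p_0\ge(1+\delta)^2p_c$, the wormhole is linearly stable in all multipoles.
\item Under the same assumptions, if $p_0\le(1-\delta)^2p_c$, the wormhole is radially stable but has an exponentially growing polar mode with $\ell=2\kappa^2/\eps+O(1)$.
\end{enumerate}
For the generalized Chaplygin gas, Eq. (\ref{gas}) shows that:
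\begin{enumerate}
\item The condition on $c_s^2$ in Eq. (\ref{region}) follows from the others for every $0<\alpha\le1$. For example, the wormhole with $a_0=1$, $\Lambda=-0.03$, $M=1.02-1.25\times10^{-7}$, $Q^2=1.03+7.5\times10^{-7}$ and $A=(2000\pi)^{-1-\alpha}/16$ is linearly stable.
\item For every $\Lambda<0$, every $0<\alpha\le1$ and every sufficiently small $A>0$, linearly stable wormholes exist for a nonempty open set of values of $(M,Q)$. To see this, choose $a_0$ so that $\lambda=1/200$, take $v=1/5$, and find $\eps$ from Eq. (\ref{gas}). For small $A$ this is an interior point of the region (\ref{region}). Since $V''\ne0$, the equilibrium radius is a simple root of the equilibrium equation, so it depends continuously on $M$ and $Q$.
\item For light shells with $\alpha v^2\le1/2$, which is automatic if $\alpha\le1/2$, the stability threshold in the sense above is $A=\pi^2a_0^2|\sigma_0|^{3+\alpha}/(1-2\Lambda a_0^2)$, with stability on the side of larger $A$.
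\end{enumerate}

\section{Conclusions}\label{conclu}

In this paper, the stability analysis of thin--shell wormholes with a generalized Chaplygin gas was extended from the motion of a spherical throat to the full linearized Einstein--Maxwell--fluid system. Wormholes that are stable in every multipole were found for all $0<\alpha\le1$ and all $\Lambda<0$, with a real and subluminal speed of sound. The exotic shell does have modes of negative energy, one bending mode and one sound mode for each spherical harmonic with $\ell\ge1$. They cause no instability because the anti de Sitter boundary makes the spectrum discrete and, in each multipole and symmetry class, they lie below all the modes of positive energy.

For light shells, an asymptotically sharp threshold was obtained. It can be interpreted through the combination $\kappa^2+v^2k^2-\eps k$ that decides condition (A): the tidal field of the throat and the pressure oppose the bending of the shell, while the gravity of its negative mass favors it. Below the pressure (\ref{pc}) gravity wins at short wavelengths, which the radial criterion cannot detect.

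The proof uses the charge, the negative cosmological constant, the neutrality of the shell and the reflecting boundary conditions. It does not apply to the families with $Q=0$ or $\Lambda=0$ plotted in Ref. \cite{eiroa}, and it does not classify heavy shells. Nonlinear interactions could transfer energy between modes of opposite sign, so nonlinear stability remains open.

\end{document}
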